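\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremintro}{Theorem}
\newtheorem{questionintro}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ol}{\overline}

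\begin{document}

\title[Fano threefolds]{Semiorthogonal decompositions and rationality of Fano threefolds over fields of characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth projective threefold of Picard rank one over a field of characteristic zero is rational if and only if it has a rational point and is categorically representable in codimension $2$. Over the complex numbers, the same criterion holds for Fano threefolds of every Picard rank. We also determine which Fano threefolds of Picard rank one decompose into twisted points and twisted curves, and we show that Brauer classes on such components obstruct rationality in whichever decomposition they occur.
\end{abstract}

\maketitle

\section*{Introduction}

Blowing up a smooth center adds to the derived category of a variety only components that come from codimension at least $2$. This led Bernardara and Bolognesi \cite{BB1} to call a variety \emph{categorically representable in codimension $2$} if its whole derived category is made of such components (Definition \ref{def:rep}), and to compare this property with rationality. Over a nonclosed field their questions read as follows.

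\begin{questionintro}\label{q1}
Does rationality imply categorical representability in codimension $2$?
\end{questionintro}

\begin{questionintro}\label{q2}
Does categorical representability in codimension $2$, together with a rational point, imply rationality?
\end{questionintro}

Auel and Bernardara \cite{AB} answered both questions positively for del Pezzo surfaces of Picard rank one. The theory of surfaces was developed further in \cite{BD}, \cite{ESS}, \cite{LZ}. In higher dimension Question \ref{q2} has a negative answer in general. There are counterexamples among threefolds of higher Picard rank over $\QQ$ \cite{BDLM}, and among complex varieties with full exceptional collections \cite{SI}. Irrational cubic fourfolds whose Kuznetsov component is the derived category of a K3 surface have also been announced (see the discussion in \cite{BGKM}); these would be counterexamples of Picard rank one in dimension four. We show that in dimension three the criterion of Auel and Bernardara remains valid.

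\begin{theoremintro}\label{thm:main}
Let $X$ be a smooth projective threefold of Picard rank one over a field $k$ of characteristic zero. The following are equivalent:
\begin{enumerate}
\item $X$ is $k$-rational;
\item $X(k)\neq\varnothing$ and $X$ is categorically representable in codimension $2$.
\end{enumerate}
\end{theoremintro}

The rational point cannot be omitted. The real quadrics $x_1^2+\dots+x_4^2\pm x_5^2=0$ both decompose into three exceptional objects and the derived category of the quaternions, and only one of them has a real point. Over $\CC$ we can treat all $105$ families of Fano threefolds.

\begin{theoremintro}\label{thm:complex}
A smooth complex Fano threefold is rational if and only if it is categorically representable in codimension $2$.
\end{theoremintro}

The closest earlier work is that of Kuznetsov \cite{Ku2}. For each of the fourteen families of geometrically rational Fano threefolds of Picard rank one he constructed a semiorthogonal decomposition over $k$. In twelve families its components are twisted points and twisted curves, and they are representable in dimension $1$ when the rationality conditions of Kuznetsov and Prokhorov \cite{KP1}, \cite{KP2} hold. The implication from rationality to representability in Theorems \ref{thm:main} and \ref{thm:complex} is assembled from these results, from \cite{BB2}, and from known irrationality theorems, some of them very recent.

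Our contribution is the converse. Semiorthogonal decompositions do not have the Jordan--H\"older property \cite{Ku3}, so knowing one decomposition does not exclude a better one. In the two remaining families, of types $X_{(3,3)}$ and $X_{(1,1,1,1)}$, Kuznetsov found no decomposition into twisted points and curves. The next theorem shows that there is none.

\begin{theoremintro}\label{thm:square}
Let $X$ be a Fano threefold of Picard rank one over $k$, and put $d=(-K_X)^3$ and $h=h^{1,2}(X)$. Then $\Db(X)$ has a semiorthogonal decomposition into twisted points and twisted curves if and only if
\[
h=0\qquad\text{or}\qquad (h-1)\,d/2\ \text{ is a nonzero square}.
\]
If $h>0$, every such decomposition consists of one geometrically connected twisted curve of genus $h$ and two twisted points, each of degree equal to the geometric Picard rank of $X$.
\end{theoremintro}

It remains to control the Brauer classes. Here no assumption on the Picard rank is needed. We call a class in $\Br(\Gamma)$ \emph{constant} if it comes from $\Br(k)$.

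\begin{theoremintro}\label{thm:brauer}
Let $X$ and $X'$ be $k$-birational smooth projective threefolds that are geometrically rationally connected. Fix a decomposition of $\Db(X)$ into twisted points and twisted curves.
\begin{enumerate}
\item[(a)] Suppose that $\Db(\Gamma,\beta)$ embeds fully faithfully in $\Db(X')$, where $\Gamma$ is a geometrically connected curve of genus at least $2$ and $\beta$ is not constant. Then there are a component $\Db(C,\alpha)$ of the fixed decomposition and a $k$-isomorphism $\Gamma\cong C$ under which $\beta\in\ZZ\alpha+\Br(k)$.
\item[(b)] Suppose that $X$ is categorically representable in codimension $2$, for instance $X=\PP^3$. If a twisted point $\Db(l,\beta)$ embeds fully faithfully in $\Db(X')$, then $\beta$ has index at most $2$.
\end{enumerate}
\end{theoremintro}

Part (a) is a partial analogue for threefolds of the birational invariance of the Griffiths--Kuznetsov component in \cite{AB}. Its proof transfers to Grothendieck groups the method of intermediate Jacobian torsors of Hassett--Tschinkel \cite{HT} and Benoist--Wittenberg \cite{BW}. For Theorem \ref{thm:complex} we deform a hypothetical decomposition to the general member of the family, in the spirit of \cite{BOR}. For Theorem \ref{thm:square} we apply the Hodge index theorem and Witt cancellation to the symmetrized Euler form. The ternary form that appears is the Mukai form of an anticanonical K3 surface, familiar in this setting from Golyshev's work \cite{Go}.

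We do not settle Question \ref{q1} for arbitrary rational threefolds, and we do not treat positive characteristic.

{\small
\subsection*{Structure}
Part 1 contains the results valid for all rationally connected threefolds, including Theorem \ref{thm:brauer}. In Part 2, Section \ref{sec:known} states what we use about Fano threefolds, and Sections \ref{sec:complex}--\ref{sec:curve} prove Theorems \ref{thm:complex}, \ref{thm:square} and \ref{thm:main}. The Appendix recalls the irrationality of the threefolds of type $X_{(1,1,1,1)}$.

\subsection*{Notations}
The field $k$ has characteristic zero, $\ol k$ is an algebraic closure, $G$ is the absolute Galois group, and $\ol X=X\times_k\ol k$. Curves are smooth and projective. Threefolds are smooth, projective and geometrically integral. The Picard rank of $X$ is the rank of $\mathrm{NS}(\ol X)^G$, and $\ol\rho$ is the rank of $\mathrm{NS}(\ol X)$. All functors are exact and linear over the base field.
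}

\part{Components of dimension at most one}

\section{Categorical representability and twisted decompositions}\label{sec:rep}

\subsection{Definitions}

\begin{definition}[\cite{BB1}]\label{def:rep}
A smooth projective variety $X$ of dimension $n$ is \emph{categorically representable in dimension $m$}, or \emph{in codimension $n-m$}, if $\Db(X)=\langle \mathsf A_1,\dots,\mathsf A_r\rangle$ with each $\mathsf A_i$ equivalent to an admissible subcategory of $\Db(Y_i)$, for a connected smooth projective $k$-scheme $Y_i$ of dimension at most $m$.
\end{definition}

We call a threefold \emph{representable} if it is categorically representable in codimension $2$.

\begin{definition}
A \emph{twisted point} is a category $\Db(l,\alpha)$, with $l/k$ a finite field extension and $\alpha\in\Br(l)$. Its degree is $[l:k]$. A \emph{twisted curve} is a category $\Db(C,\alpha)$, with $C$ a connected curve whose geometric components have positive genus and $\alpha\in\Br(C)$. A \emph{twisted decomposition} of $X$ is a semiorthogonal decomposition of $\Db(X)$ into twisted points and twisted curves.
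\end{definition}

The embeddings of these components, and the projections onto them, are Fourier--Mukai functors and are compatible with extension of scalars \cite{CS}, \cite{Ku1}. By Tsen's theorem, a twisted decomposition becomes over $\ol k$ a decomposition into exceptional objects and untwisted curves.

\begin{lemma}[{cf.\ \cite[Appendix]{Ku2}}]\label{lem:rep}
A representable threefold has a twisted decomposition in which the Brauer classes on all curves are trivial.
\end{lemma}

\begin{proof}
Let $\mathsf A\subset\Db(Y)$ be nonzero and admissible, with $Y$ connected of dimension at most $1$, and put $l=H^0(Y,\OO_Y)$. Extend scalars from $l$ to $\ol k$. The derived category of a point, or of a curve of positive genus, has no nontrivial semiorthogonal decomposition \cite{Ok}, so in these cases $\mathsf A=\Db(Y)$. Otherwise $Y$ is a conic over $l$ with Brauer class $\gamma$, and $\Db(Y)=\langle\Db(l),\Db(l,\gamma)\rangle$. If $\mathsf A\ne\Db(Y)$, then $\mathsf A$ becomes $\langle\OO(n)\rangle$ over $\ol k$, and hence $\mathsf A\simeq\Db(l,n\gamma)$.
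\end{proof}

\subsection{Grothendieck groups}\label{sub:K}

The group $K=K_0(\ol X)$ is a discrete $G$-module, and the Euler form $\chi$ is $G$-invariant. Its left and right radicals agree by Serre duality. Denote this radical by $A$, put $N=K/A$, and let
\[
\delta\colon N^G\longrightarrow H^1(k,A)
\]
be the connecting homomorphism. Thus $\delta(x)=0$ exactly when $x$ lifts to an invariant element of $K$. The same definitions apply to each component of a twisted decomposition. By adjunction and semiorthogonality, the $G$-modules $K$, $A$ and $N$ are the direct sums of the corresponding modules of the components.

For a twisted point, $A=0$, and $N$ has an orthonormal basis permuted transitively by $G$.

For a twisted curve $\Db(C,\alpha)$, the classes of rank zero are generated by the simple sheaves supported at points, and they form the $G$-module $\Pic(\ol C)$. We have $A=\Pic^0(\ol C)$. Each geometric component, of genus $g$, contributes to $N$ an orthogonal summand with basis $o,\nu$, the classes of a twisted line bundle and of a point:
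\begin{equation}\label{eq:curve}
\chi(o,o)=1-g,\qquad \chi(o,\nu)=1=-\chi(\nu,o),\qquad \chi(\nu,\nu)=0.
\end{equation}
Suppose that $C$ is geometrically connected. The group $G$ fixes $\nu$, preserves the rank, and acts on $N$ through a finite quotient. It therefore acts trivially on $N$. Let $\alpha\mapsto\ol\alpha$ be the second map in the Hochschild--Serre exact sequence
\[
\Br(k)\longrightarrow\Br(C)\longrightarrow H^1(k,\Pic(\ol C)).
\]
With a suitable sign convention, $\ol\alpha$ is the class of the torsor of $\alpha$-twisted line bundles on $\ol C$, which is the set of elements of rank one in $K$. Hence, writing $j\colon H^1(k,\Pic^0(\ol C))\to H^1(k,\Pic(\ol C))$ for the natural map,
\begin{equation}\label{eq:delta}
j(\delta(o))=\ol\alpha,\qquad \ker j=\ZZ\,\delta(\nu),\qquad (2g-2)\,\delta(\nu)=0.
\end{equation}
The last two equalities come from the degree sequence of $\Pic(\ol C)$ and from the canonical class.

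\section{Intermediate Jacobians and deformations}\label{sec:def}

In this section $k=\CC$, and $J(X)$ denotes the principally polarized intermediate Jacobian. The following lemma goes back to \cite{BB1}, \cite{BB2}.

\begin{lemma}\label{lem:jac}
Let $X$ be a rationally connected threefold, and let $\Phi_i\colon\Db(C_i)\to\Db(X)$ be fully faithful functors with semiorthogonal images, where $C_i$ is a connected curve of genus $g_i$. The $\Phi_i$ induce a morphism of Hodge structures of type $(1,1)$
\[
\textstyle\bigoplus_i H^1(C_i,\ZZ)\longrightarrow H^3(X,\ZZ)/\mathrm{torsion}
\]
which preserves the intersection forms up to a universal sign. If $\sum g_i=h^{1,2}(X)$, it is bijective and $J(X)\cong\prod J(C_i)$ as principally polarized abelian varieties. This equality holds if the $C_i$ are the curves of a twisted decomposition.
\end{lemma}

\begin{proof}
Let $P_i$ be the kernel of $\Phi_i$. The odd rational cohomology of $X$ lies in degree $3$. So the action of $\Phi_i$ on odd cohomology is given by the K\"unneth component $\gamma_i\in H^1(C_i)\otimes H^3(X)$ of $\ch_2(P_i)$, and multiplication by Todd classes or by line bundles from either factor does not change it. Since $H^1(X)=0$, the class $\gamma_i$ is also a K\"unneth component of $-c_2(P_i)$. It is therefore an integral Hodge class.

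The right adjoint $\Phi_i^!$ has kernel $P_i^\vee\otimes\omega_{C_i}[1]$, whose corresponding component is $-\gamma_i$. Thus $\Phi_m^!\Phi_i$ acts on $H^1$ as $\gamma_m^t\gamma_i$, up to a universal sign. This functor is the identity for $m=i$ and zero for $m>i$, which proves the first assertion. An isometric embedding of unimodular lattices of equal rank is bijective, and the sign is the one matching the polarizations because both are positive. Finally, the projection functors of a twisted decomposition split $H^{\mathrm{odd}}(X,\QQ)$ into the odd cohomology groups of the components.
\end{proof}

We say that a threefold over an algebraically closed field has \emph{enough curves} if it admits functors $\Phi_i$ as in Lemma \ref{lem:jac} with $\sum g_i=h^{1,2}$.

\begin{proposition}\label{prop:deform}
Let $\mathcal X\to B$ be a smooth projective family of threefolds over a smooth connected complex variety. If one fiber $X=\mathcal X_0$ has enough curves, then so does every fiber over a dense open subset of $B$.
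\end{proposition}

\begin{proof}
We may assume that $B$ is affine. Let $(R,\mathfrak m)$ be the completed local ring at $0$, and put $R_n=R/\mathfrak m^{n+1}$. Let $\Phi\colon\Db(C)\to\Db(X)$ be one of the given functors, with kernel $P$. The objects $P_c=\Phi(\OO_c)$ are pairwise nonisomorphic, and $\Ext^p(P_c,P_c)$ is one-dimensional for $p=0,1$ and zero otherwise.

By Lieblich's theorem \cite{Li}, the simple complexes without negative self-extensions on the fibers of $\mathcal X\to B$ form a $\mathbb G_m$-gerbe over an algebraic space $M$, locally of finite type over $B$. As $\Ext^2(P_c,P_c)=0$, the morphism $M\to B$ is smooth at each $P_c$. The map $C\to M_0$ defined by $P$ is injective on closed points. Its differential is the isomorphism $\Ext^1(\OO_c,\OO_c)\to\Ext^1(P_c,P_c)$. Hence it is an open immersion.

Let $C_n$ be the open subspace of $M\times_B\Spec R_n$ supported on $C$. It is a smooth proper curve over $R_n$. The kernel $P$ is a section of the gerbe over $C_0$. The obstruction to extending a section from $C_n$ to $C_{n+1}$ lies in $H^2(C,\OO_C)\otimes\mathfrak m^{n+1}/\mathfrak m^{n+2}=0$, and so does the obstruction to extending an ample line bundle. By Grothendieck's existence theorem and its version for perfect complexes \cite[\S3.6]{Li}, we obtain a smooth projective curve $\mathcal C$ over $R$ and a perfect complex on $\mathcal C\times_R\mathcal X_R$ extending $P$.

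Do this for each $\Phi_i$. Full faithfulness and semiorthogonality of the extended functors amount to the vanishing of finitely many perfect complexes on the schemes $\mathcal C_i\times_R\mathcal C_m$: the cones of the units of adjunction, and the kernels of $\Phi_m^!\Phi_i$ for $m>i$. These complexes vanish on the closed fiber, hence everywhere, by properness and Nakayama's lemma. All the data and all these vanishings descend to a finitely generated $\OO(B)$-subalgebra $R'\subset R$. The morphism $\Spec R'\to B$ is dominant, so its image contains a dense open subset. The genera and $h^{1,2}$ are constant in the family, which concludes the proof.
\end{proof}

\section{Brauer classes under birational maps}\label{sec:brauer}

We return to an arbitrary field $k$ of characteristic zero.

\begin{proof}[Proof of Theorem \ref{thm:brauer}]
By Hironaka's theorem there is a sequence $X''\to X$ of blow-ups along smooth centers such that $X''$ has a birational morphism to $X'$. Pullback embeds $\Db(X')$ fully faithfully in $\Db(X'')$. Orlov's formula \cite{Or} extends the fixed decomposition to a twisted decomposition of $X''$ in which every new curve has trivial Brauer class, and it shows that $X''$ is representable if $X$ is. A component with $\alpha=0$ cannot satisfy the conclusion of (a), since $\beta$ is not constant. So we may replace both $X$ and $X'$ by $X''$.

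\smallskip
(a) Let $C_1,\dots,C_s$ be the geometric components of all the curves in the decomposition. By \S\ref{sub:K}, the embedding of $\Db(\Gamma,\beta)$ induces a $G$-equivariant map
\[
f\colon \Pic^0(\ol\Gamma)\longrightarrow A=\textstyle\prod_i\Pic^0(C_i).
\]
Its $i$-th coordinate is induced by a Fourier--Mukai functor $\Db(\ol\Gamma)\to\Db(C_i)$. It is therefore the homomorphism of abelian varieties defined by the first Chern class of the kernel, and it acts on $H^1$ as that functor does.

We claim that $f$ pulls back the product polarization to the principal polarization of $\Pic^0(\ol\Gamma)$. This can be checked after descending to a countable algebraically closed field and embedding it in $\CC$. There Lemma \ref{lem:jac} shows that $H^1(\ol\Gamma)\to H^3(\ol X)$ and the isomorphism $\bigoplus H^1(C_i)\to H^3(\ol X)$ preserve the intersection forms with the same sign. This proves the claim.

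It follows that $f$ is an isomorphism onto a principally polarized direct factor. The Jacobian of a connected curve is indecomposable, and the indecomposable factors of a principally polarized abelian variety are unique as subvarieties \cite[\S3]{CG}. So the image of $f$ is one of the $\Pic^0(C_i)$. This image is $G$-stable, hence $C_i=\ol C$ for a geometrically connected component $\Db(C,\alpha)$. Being equivariant, $f$ descends to an isomorphism of polarized Jacobians over $k$. As the genus is at least $2$, the Torelli theorem in Serre's form \cite{La} gives a $k$-isomorphism $\varphi\colon\Gamma\to C$ with $f=\pm\varphi_*$.

Projection onto the component $\Db(C,\alpha)$ is a $G$-equivariant map $K_0(\ol\Gamma,\beta)\to K_0(\ol C,\alpha)$ extending $f$. Numerically it sends $o_\Gamma$ to $u\,o_C+v\,\nu_C$ for some integers $u,v$. By naturality of $\delta$,
\[
f_*\delta(o_\Gamma)=u\,\delta(o_C)+v\,\delta(\nu_C).
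\]
Applying $j$ and \eqref{eq:delta} gives $\pm\varphi_*\ol\beta=u\,\ol\alpha$, as required.

\smallskip
(b) After extending scalars to $l$ and keeping one factor, we may assume $l=k$. The embedded category is generated by an object $E$ whose endomorphism algebra $B$ is a central division algebra of degree $n$, the index of $\beta$. Over $\ol k$ we have $\ol E=E_0^{\oplus n}$ with $E_0$ exceptional.

Representability provides connected smooth projective schemes $Y_i$ of dimension at most $1$, and Fourier--Mukai functors $\Psi_i\colon\Db(X)\to\Db(Y_i)$ and $\Theta_i\colon\Db(Y_i)\to\Db(X)$, such that $\sum\Theta_i\Psi_i$ is the identity of $K_0(\ol X)$. Let $\Theta_i^*$ be the left adjoint of $\Theta_i$. Then
\begin{equation}\label{eq:one}
1=\chi(E_0,E_0)=\textstyle\sum_i\chi(\Theta_i^*E_0,\Psi_iE_0).
\end{equation}
Fix $i$ and write $Y=Y_i$, $a=\Theta_i^*E_0$ and $b=\Psi_iE_0$. The ranks $r_a$ and $r_b$ are the same on all components of $\ol Y$. For a line bundle $L$ on $Y$, the hypercohomology groups of $\Theta_i^*E\otimes L$ are $B$-modules, so their dimensions are divisible by $n^2$. Hence $n$ divides $\chi(a\otimes L)$, and likewise $\chi(b\otimes L)$.

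If $\dim Y=0$, then $\chi(a,b)=r_a\chi(b)$. If $\dim Y=1$, Riemann--Roch gives
\[
\chi(a,b)=r_a\chi(b)-r_b\chi(a)+r_ar_b\chi(\OO_Y),\qquad 2r_a\chi(\OO_Y)=\chi(a)-\chi(a\otimes\omega_Y).
\]
In both cases $n$ divides $2\chi(a,b)$. By \eqref{eq:one}, $n$ divides $2$.
\end{proof}

\part{Fano threefolds}

\section{Classification and known results}\label{sec:known}

\begin{lemma}\label{lem:fano}
A threefold $X$ of Picard rank one that is rational or representable is Fano.
\end{lemma}

\begin{proof}
Either $-K_X$ is ample or $K_X$ is nef, and the latter is impossible if $X$ is rational. Suppose that $X$ is representable. Additivity of Hochschild homology gives $h^{2,0}=h^{3,0}=0$. If $h^{1,0}>0$, the Albanese image of $X$ is then a curve. This yields a nonzero invariant divisor class of square zero, contrary to the assumption on the Picard rank. So $\chi(\OO_X)=1$ and $K_X\cdot c_2(X)=-24$. If $K_X$ were nef, we would have $K_X\cdot c_2(X)\ge0$ by \cite{Mi}.
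\end{proof}

Fano threefolds of Picard rank one belong to $25$ families. Seventeen have $\ol\rho=1$ \cite{IP} and eight have $\ol\rho>1$ \cite{Pr}. When $\ol\rho=1$, we write $X_d$ for the family of index $1$ and degree $d$, and $Y_m$ for the family of index $2$ and degree $8m$. When $\ol\rho>1$, we use the names of \cite{KP2}, and write $Z_2,Z_3$ for the two families of degree $12$ with $\ol\rho=2,3$. The eight families with $h=0$ are
\[
\PP^3,\quad \text{quadrics},\quad Y_5,\quad X_{22},\quad X_{(1,1,1)},\quad X_{(2,2)},\quad X_{(2,2,2)},\quad X_{(4,4)}.
\]
The other seventeen are listed in Table \ref{table}.

\begin{table}[ht]
\centering\small
\begin{tabular}{||c||c|c|c|c||c|c||}
\hline\hline
 & $Y_4$ & $X_{12}$ & $X_{16}$ & $X_{18}$ & $X_{(3,3)}$ & $X_{(1,1,1,1)}$\\ \hline
$d$ & 32 & 12 & 16 & 18 & 20 & 24\\
$h$ & 2 & 7 & 3 & 2 & 3 & 1\\
$(h-1)d/2$ & 16 & 36 & 16 & 9 & 20 & 0\\
\hline\hline
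\end{tabular}

\medskip
\begin{tabular}{||c||c|c|c|c|c|c|c|c|c|c|c||}
\hline\hline
 & $X_2$ & $X_4$ & $X_6$ & $X_8$ & $X_{10}$ & $X_{14}$ & $Y_1$ & $Y_2$ & $Y_3$ & $Z_2$ & $Z_3$\\ \hline
$d$ & 2 & 4 & 6 & 8 & 10 & 14 & 8 & 16 & 24 & 12 & 12\\
$h$ & 52 & 30 & 20 & 14 & 10 & 5 & 21 & 10 & 5 & 9 & 8\\
$(h-1)d/2$ & 51 & 58 & 57 & 52 & 45 & 28 & 80 & 72 & 48 & 48 & 42\\
\hline\hline
\end{tabular}
\medskip
\caption{The families of Picard rank one with $h>0$. The last row is a nonzero square exactly for $Y_4$, $X_{12}$, $X_{16}$ and $X_{18}$.}\label{table}
\end{table}

The next two theorems collect the results that we quote.

\begin{theorem}\label{thm:known}
Let $X$ be a Fano threefold of Picard rank one over $k$.
\begin{enumerate}
\item[(a)] If $X$ is in the lower part of Table \ref{table}, then $\ol X$ is irrational.
\item[(b)] If $X$ has type $X_{(3,3)}$ or $X_{(1,1,1,1)}$, then $X$ is not $k$-rational.
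\item[(c)] If $h=0$ or $X$ has type $X_{12}$, then $X$ is $k$-rational if and only if $X(k)\ne\varnothing$.
\item[(d)] Let $X$ have type $Y_4$, $X_{18}$ or $X_{16}$, and put $e=1$, $2$ or $3$ respectively. Let $F_e$ be the Hilbert scheme of rational curves of degree $e$ with respect to the ample generator of $\Pic(\ol X)$. Then $X$ is $k$-rational if and only if $X(k)$ and $F_e(k)$ are nonempty. Moreover, the cycle class map is a bijection from $F_e(\ol k)$ onto the set of classes of degree $e$ in $\CH^2(\ol X)$.
\end{enumerate}
\end{theorem}

For most families (a) is classical; see \cite{IP}, \cite{Be}, \cite{CG} and \cite[Thm.~1.1]{KP2}. For $Y_1$ and $Y_2$ see \cite{Gr} and \cite{Vo}. For all smooth $X_6$ it is \cite[Thm.~A]{BGKM}. For ordinary $X_{10}$ it is \cite[Ex.~5.3]{CCKKM}, and a special $X_{10}$ is birational to an ordinary period partner \cite[\S4]{DK}.

Part (b) is \cite[Thm.~1.2]{KP2} for $X_{(3,3)}$. For $X_{(1,1,1,1)}$ it was conjectured in \cite{KP2} and comes from the theory of atoms \cite{KKPY}; see the Appendix. Parts (c) and (d) are \cite[Thm.~1.1]{KP1} and \cite[Thm.~1.2]{KP2}, with \cite{BW} for $Y_4$. The last assertion of (d) is the Abel--Jacobi isomorphism between $F_e$ and the intermediate Jacobian torsor of degree $e$, on which the irrationality proofs in \cite{BW} and \cite{KP1} rest.

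\begin{theorem}[{Kuznetsov \cite[Thms.~1.1, 1.3, 1.5, Cor.~1.8]{Ku2}}]\label{thm:kuz}
Let $X$ be a Fano threefold of Picard rank one over $k$.
\begin{enumerate}
\item[(a)] If $h=0$, then $\Db(X)$ decomposes into four twisted points.
\item[(b)] If $X$ has type $Y_4$, $X_{12}$, $X_{16}$ or $X_{18}$, then
\[
\Db(X)=\langle\Db(k),\Db(k,\beta_1),\Db(\Gamma,\beta)\rangle,
\]
with $\Gamma$ geometrically connected of genus $h$. If $X$ is $k$-rational, then $\beta_1$ and $\beta$ vanish.
\item[(c)] In both cases, $X$ is representable if it is $k$-rational.
\end{enumerate}
\end{theorem}

In the construction of (b), the curve $\Gamma$ is a moduli space of vector bundles and the embedding is given by the universal twisted bundle. For $Y_4$ and $X_{16}$ these bundles have rank $2$ and primitive first Chern class, and their second Chern class has degree $2$ and $6$ respectively.

\section{Complex Fano threefolds}\label{sec:complex}

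We use two further results. By \cite[Thm.~3.1]{Zh}, in each of the $105$ families of complex Fano threefolds, the general member is irrational if and only if its intermediate Jacobian is not a product of Jacobians of curves. By \cite{KT}, if the very general fiber of a smooth projective family over a smooth connected complex base is rational, then every fiber is.

\begin{proposition}\label{prop:georat}
A Fano threefold over $\ol k$ with enough curves is rational. In particular, a Fano threefold over $k$ with a twisted decomposition is geometrically rational.
\end{proposition}

\begin{proof}
The threefold, the curves and the kernels are defined over a countable algebraically closed field, and rationality is unchanged by extensions of algebraically closed fields. So we may work over $\CC$. Fano threefolds are unobstructed, so a suitable open subset $B$ of a Hilbert scheme is a smooth connected variety parametrizing all members of the deformation family of $X$. By Proposition \ref{prop:deform} and Lemma \ref{lem:jac}, the intermediate Jacobian of the general member is a product of Jacobians. Hence the general member is rational, and so is $X$. The second statement follows from the last assertion of Lemma \ref{lem:jac}.
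\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complex}]
A representable Fano threefold is rational by Lemma \ref{lem:rep} and Proposition \ref{prop:georat}.

Conversely, let $X$ be rational. We argue by induction on the Picard rank. If it is one, apply Theorems \ref{thm:known}(a) and \ref{thm:kuz}(c). If $X$ is the blow-up of a Fano threefold along a smooth curve, apply the induction hypothesis and Orlov's formula. Otherwise, by Mori and Mukai \cite{MM}, $X$ is a conic bundle of relative Picard rank one over $\PP^2$ or $\PP^1\times\PP^1$. If the discriminant is empty, $X$ is a projective bundle and has a full exceptional collection \cite{Or}. If not, we use \cite{BB2}: the derived category of a rational standard conic bundle over a minimal rational surface decomposes into exceptional objects and derived categories of curves.
\end{proof}

\section{Twisted decompositions in Picard rank one}\label{sec:square}

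Let $X$ be a Fano threefold of Picard rank one over $k$, and put $H=-K_X$. In this section all numerical groups are tensored with $\QQ$. The Chern character identifies $N$ with the space of cycle classes on $\ol X$ modulo numerical equivalence, which has dimension $2+2\ol\rho$.

Put $(x,y)=\chi(x,y)+\chi(y,x)$. Since $\chi(\OO_X)=1$, Riemann--Roch gives, for a class $x$ of rank $r$,
\begin{equation}\label{eq:RR}
(x,x)=2r^2+2r\,H\cdot\ch_2(x)-H\cdot c_1(x)^2 .
\end{equation}
The invariant subspace $N^G$ has basis $1,H,H^2,p$, where $p$ is the class of a point. Its unique $G$-stable complement is $W=V\oplus V'$, where $V$ consists of the divisor classes $D$ with $D\cdot H^2=0$ and $V'$ of the curve classes of degree zero. Both summands have dimension $\ol\rho-1$.

\begin{lemma}\label{lem:form}
\begin{enumerate}
\item[(a)] For $x\in W$ we have $(x,x)\ge0$, with equality only for $x\in V'$. The form $\chi$ vanishes identically on $V'$.
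\item[(b)] The radical of $(\,,)$ on $N^G$ is $\QQ p$. The quotient $N^G/\QQ p$ is the orthogonal sum of a hyperbolic plane and $\langle -d\rangle$. If $x\in N^G$ has rank zero, then $(x,x)\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x=D+\lambda\in V\oplus V'$, formula \eqref{eq:RR} reads $(x,x)=-H\cdot D^2$. By the Hodge index theorem this is positive for $D\neq0$. The product of two curve classes is zero, which gives the rest of (a). For $x\in N^G$, write $c_1(x)=aH$ and $s=r+H\cdot\ch_2(x)$. Then $(r,a,s)$ are coordinates on $N^G/\QQ p$, and $(x,x)=2rs-da^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
If the numerical condition holds, a twisted decomposition exists by Table \ref{table} and Theorem \ref{thm:kuz}.

Conversely, fix a twisted decomposition. Let $N=\bigoplus N_i$ be the resulting decomposition of $G$-modules, and write $N_i=N_i^G\oplus W_i$ with $W_i=N_i\cap W$. The form $\chi$ is $G$-invariant and nondegenerate on $N_i$, so it is nondegenerate on $W_i$.

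\smallskip
\emph{Step 1: every curve is geometrically connected.} If $N_i$ comes from a curve, then $(x,x)\le0$ on $N_i$ by \eqref{eq:curve}. Lemma \ref{lem:form}(a) forces $W_i\subset V'$, so $\chi$ vanishes on $W_i$ and $W_i=0$. In particular $G$ fixes the point classes of all geometric components. As $G$ permutes these components transitively, there is only one.

\smallskip
\emph{Step 2: every point has degree at most $\ol\rho$.} If $N_i$ comes from a point of degree $n_i$, the form $(\,,)$ is positive definite on $N_i$. So $W_i$ meets $V'$ trivially, and $n_i-1=\dim W_i\le\dim V=\ol\rho-1$.

\smallskip
\emph{Step 3: the shape of the decomposition.} A point contributes $1$, and a curve $2$, to $\dim N^G=4$. By Lemma \ref{lem:jac}, the genera of the curves add up to $h$. If there is no curve, then $h=0$ and we are done.

Suppose that there are two curves. Then $N=N^G$, so $\ol\rho=1$. By Proposition \ref{prop:georat} and Theorem \ref{thm:known}(a), $X$ has type $Y_4$, $X_{12}$, $X_{16}$ or $X_{18}$. Apply Lemma \ref{lem:jac} both to our decomposition and to that of Theorem \ref{thm:kuz}(b). We find that the polarized Jacobian of the connected curve $\ol\Gamma$ is a nontrivial product, which is impossible.

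So we may assume that there are one curve $C$, of genus $h$, and two points. Comparing dimensions gives $n_1+n_2+2=2+2\ol\rho$. By Step 2, $n_1=n_2=\ol\rho$.

\smallskip
\emph{Step 4: the square.} Let $N_C\subset N^G$ be the plane spanned by $o$ and $\nu$, and let $x\in N^G$ be the sum of the orthonormal basis vectors of one of the two points. Suppose that $p\in N_C$. By semiorthogonality one of $\chi(x,p)$ and $\chi(p,x)$ vanishes, so $x$ has rank zero. Lemma \ref{lem:form}(b) then gives $(x,x)\le0$, whereas $(x,x)=2\ol\rho$.

Thus $N_C$ injects into the nondegenerate ternary space $N^G/\QQ p$. By \eqref{eq:curve},
\[
(\nu,\nu)=(o,\nu)=0,\qquad (o,o)=2-2h .
\]
So $\nu$ is a nonzero isotropic vector, the image of $N_C$ is $\nu^\perp$, and $\nu^\perp/\nu$ is spanned by $o$. By Witt cancellation, $\nu^\perp/\nu\cong\langle-d\rangle$. Hence $2h-2=d\,t^2$ for some $t\in\QQ^\times$, and $(h-1)d/2=(dt/2)^2$ is a nonzero square.
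\end{proof}

\section{The types $Y_4$, $X_{16}$ and $X_{18}$}\label{sec:curve}

\begin{proposition}\label{prop:three}
Let $X$ have type $Y_4$, $X_{16}$ or $X_{18}$, with $X(k)\neq\varnothing$, and let $(\Gamma,\beta)$ be as in Theorem \ref{thm:kuz}. The following are equivalent:
\begin{enumerate}
\item $X$ is $k$-rational;
\item $X$ is representable;
\item $X$ is $k$-birational to a representable threefold;
\item $\beta$ is constant.
\end{enumerate}
\end{proposition}

\begin{proof}
Theorem \ref{thm:kuz}(c) shows that (1) implies (2), which implies (3). By Lemma \ref{lem:rep} and Theorem \ref{thm:brauer}(a), (3) implies (4). Assume (4).

The group $G$ acts trivially on the lattice $N$ of $X$. Let $\lambda\in N$ be the class of the structure sheaf of a line on $\ol X$, and put $\tau=\delta(\lambda)\in H^1(k,A)$. Since $X$ has a rational point, every line bundle on $\ol X$ descends to $X$. So $\delta$ vanishes on the class $p$ of a point and on the classes of line bundles.

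Let $x\in K$ have rank $r$, and let $c$ be the degree of $c_2(x)$, lines having degree $1$. The class
\[
x-(r-1)[\OO]-[\det x]+c\,\lambda\in N
\]
has Chern character concentrated in top degree. It is an integral multiple of $p$, because its Euler characteristic is an integer. Therefore
\begin{equation}\label{eq:c2}
\delta(x)=-\deg c_2(x)\cdot\tau .
\end{equation}

Now use the decomposition of Theorem \ref{thm:kuz}(b). The map $\delta$ vanishes on the two twisted points, so its image is generated by $\delta(o_\Gamma)$ and $\delta(\nu_\Gamma)$. As $\beta$ is constant, \eqref{eq:delta} shows that $\delta(o_\Gamma)$ is a multiple of $\delta(\nu_\Gamma)$. Hence
\[
\tau=m\,\delta(\nu_\Gamma)\ \text{ for some } m\in\ZZ,\qquad\text{and}\qquad (2h-2)\,\tau=0 .
\]
For $X_{18}$ we have $h=2$, so $2\tau=0$. For $Y_4$ and $X_{16}$, the class $\nu_\Gamma$ is that of a bundle whose second Chern class has even degree $c$. By \eqref{eq:c2}, $(1+mc)\tau=0$. Since also $4\tau=0$, we get $\tau=0$. In all three cases $e\tau=0$, with $e$ as in Theorem \ref{thm:known}(d).

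Thus $e\lambda$ lifts to a $G$-invariant class $x\in K$, and $-c_2(x)$ is a $G$-invariant class of degree $e$ in $\CH^2(\ol X)$. The bijection of Theorem \ref{thm:known}(d) is $G$-equivariant, so $F_e(k)\ne\varnothing$. By the same theorem, $X$ is $k$-rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:fano} we may assume that $X$ is Fano.

Suppose that $X$ is $k$-rational. Then $X(k)\neq\varnothing$. By Theorem \ref{thm:known}(a),(b), either $h=0$ or $X$ has type $Y_4$, $X_{12}$, $X_{16}$ or $X_{18}$. So $X$ is representable by Theorem \ref{thm:kuz}(c).

Conversely, suppose that $X$ is representable and has a rational point. By Lemma \ref{lem:rep}, Theorem \ref{thm:square} and Table \ref{table}, $X$ belongs to one of the same twelve families. If $h=0$ or $X$ has type $X_{12}$, it is $k$-rational by Theorem \ref{thm:known}(c). In the other three cases it is $k$-rational by Proposition \ref{prop:three}.
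\end{proof}

We end with a counterpart of Amitsur's theorem on Severi--Brauer varieties.

\begin{corollary}
Let $X$ and $X'$ be $k$-birational threefolds, each of type $Y_4$, $X_{16}$ or $X_{18}$, which have rational points and are not $k$-rational. Then there is a $k$-isomorphism $\Gamma\cong\Gamma'$ under which $\beta$ and $\beta'$ generate the same nonzero subgroup of $\Br(\Gamma)/\Br(k)$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:three}, neither class is constant. Theorem \ref{thm:brauer}(a) gives an isomorphism under which $\ol\beta\in\ZZ\,\ol{\beta'}$. Exchanging $X$ and $X'$ shows that $\ol\beta$ and $\ol{\beta'}$ have the same finite order.
\end{proof}

\appendix
\part{Appendix: A calculation in quantum cohomology}

\section{Threefolds of type $X_{(1,1,1,1)}$}

The argument below is due to Katzarkov, Kontsevich, Pantev and Yu \cite{KKPY}. We include the calculation for the reader's convenience. It is used only for the implication (1)$\Rightarrow$(2) of Theorem \ref{thm:main}.

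For a smooth projective $k$-scheme, consider quantum multiplication by the Euler field at Galois-invariant parameters. Its generalized eigenspaces are ideals with invariant units. At a general parameter they are called \emph{atoms}, and we regard them as $\ZZ/2$-graded Galois modules, with Tate twists removed. We use three facts from \cite{KKPY}, which rest on Iritani's blow-up formula \cite{Ir}.
\begin{itemize}
\item At any invariant parameter, each generalized eigenspace is a direct sum of atoms.
\item Each atom of a $k$-rational threefold is an atom of a connected smooth projective $k$-scheme of dimension at most $1$.
\item A connected curve of positive genus has a single atom, its total cohomology.
\end{itemize}

Let $\ol X\subset(\PP^1)^4$ be a smooth divisor of multidegree $(1,1,1,1)$, and suppose that $G$ permutes the classes $H_1,\dots,H_4$ transitively. Put $H=\sum H_i=-K_X$, and let $\ell_1,\dots,\ell_4$ be the dual curve classes. By \cite[\S2]{KP2}, the lines of class $\ell_i$ are the exceptional fibers of the blow-up of an elliptic curve, and they sweep out a divisor $E_i=H-2H_i$. The conics are the fibers of the six projections to $\PP^1\times\PP^1$. We compute the operator $H\star$ of small quantum cohomology, with all Novikov variables equal and normalized to $1$.

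Put $D=H_1-H_2$ and $\lambda=\ell_1-\ell_2$. Then $H\cdot D=-2\lambda$, and lines contribute $\sum(D\cdot\ell_i)E_i=-2D$ to $H\star D$. To $H\star\lambda$, lines contribute $\sum(E_i\cdot\lambda)\ell_i=-2\lambda$ and conics contribute $2\sum_{i\ne j}(H_i\cdot\lambda)H_j=-2D$. Double covers of lines do not contribute, since no line meets two general curves. Thus
\[
H\star D=H\star\lambda=-2D-2\lambda .
\]
By symmetry, the eigenvalues on the noninvariant even cohomology are $0$ and $-4$, each with multiplicity $3$.

On the two-dimensional space $H^3$, each of the four families of lines acts by $-1$, so $H\star$ acts by $-4$. If $a,b$ is a basis of $H^3$, then $a\star b$ is a nonzero invariant nilpotent element. The eigenvalue $-4$ therefore occurs at least twice on the four-dimensional space of invariant even classes, and $0$ occurs at least once. The trace on this space is $4$, because $\sum E_i=2H$. So its eigenvalues are $-4,-4,0,12$.

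The generalized eigenspace for $-4$ thus has odd dimension $2$ and even dimension $5$, and its invariant even part has dimension $2$. If $X$ were $k$-rational, this eigenspace would contain the atom of a geometrically connected curve of genus one. That atom accounts for both invariant classes. What remains would be a nonzero sum of atoms without invariant even classes, although every atom contains its unit. Hence $X$ is not $k$-rational.

\end{document}
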